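\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}_8}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1:} }{\hfill$\square$\medskip}

\begin{document}
\title{A Parity Proof of an Equipartition Theorem\\ for Two Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When can $j$ masses in $\R^d$ be simultaneously cut into four equal parts by two hyperplanes? A theorem of Mani-Levitska, Vre\'cica and \v Zivaljevi\'c gives a sufficient condition for $(d,j)=(6m+2,4m+1)$, which covers five masses in $\R^8$. Earlier proofs evaluate an obstruction class or a mapping degree by finding the orientations of the solutions of a model problem. We show that these orientations are not needed. By symmetry, the relevant degree is four times a sum of terms $\pm1$, so it is enough that the number of terms be odd. Modulo $2$, this is the number of ways to split $4m$ points into two halves. The proof uses only transversality and the Brouwer degree, and it applies to all equivariant maps, whether or not they come from measures.
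\end{abstract}

\section{Introduction}

\subsection{The Equipartition Problem}

\begin{defin}
Let $\mu_1,\ldots,\mu_j$ be mass distributions in $\R^d$. Two hyperplanes form an {\em equipartition} if each of their four open quadrants carries a quarter of each $\mu_i$. The triple $(d,j,2)$ is {\em admissible} if any $j$ mass distributions in $\R^d$ have an equipartition. The least such $d$ is denoted by $\Delta(j,2)$.
\end{defin}

Our aim is a short proof of the main theorem of Mani-Levitska, Vre\'cica and \v Zivaljevi\'c \cite[Theorem~1.4]{MVZ}. It involves three functions $\alpha,\beta,\gamma$ which count classes of cyclic words, see Definition~\ref{def:abc}.

\begin{theo}\label{thm:main}
Let $m\geq1$. The triple $(6m+2,4m+1,2)$ is admissible whenever
\[
\Omega(m):=\alpha(2m+1)+2\beta(2m+1)-\gamma(2m+1)\not\equiv0\pmod 4 .
\]
\end{theo}

We prove it in the following explicit form.

\begin{theo}\label{thm:explicit}
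The triple $(6m+2,4m+1,2)$ is admissible whenever $\frac12\binom{4m}{2m}$ is odd, that is, for $m=1,2,4,8,\ldots$
\end{theo}

The two descriptions of $m$ agree because, by Legendre's formula, the exponent of $2$ in $\binom{2s}{s}$ is the number of ones in the binary expansion of $s$. With the lower bound $\Delta(j,2)\geq 3j/2$ of Ramos \cite{Ram}, the theorem gives $\Delta(4m+1,2)=6m+2$ for these $m$, and in particular $\Delta(5,2)=8$.

The proof of Theorem~\ref{thm:explicit} occupies Sections~\ref{sec:maps}--\ref{sec:proof}. Words appear only in Section~\ref{sec:words}, where we check from the definition that $\Omega(m)\equiv\binom{4m}{2m}\pmod4$, so that the two theorems have the same hypothesis.

\subsection{History of the Problem}

The question goes back to Gr\"unbaum \cite{Gru} and to Hadwiger \cite{Had}, who found $\Delta(2,2)=3$. Ramos \cite{Ram} conjectured that $\Delta(j,2)=\lceil 3j/2\rceil$ for all $j$. Frick \cite{Fri} has recently disproved this for $j=6,10,14,\ldots$

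In \cite{MVZ}, Theorem~\ref{thm:main} is derived from an obstruction in a twisted homology group of the dihedral group, isomorphic to $\mathbb{Z}/4$, which is evaluated on the circles of equipartitions of arcs of the moment curve. \v Zivaljevi\'c \cite{Ziv} formulated Theorem~\ref{thm:explicit} and the Borsuk--Ulam type Theorem~\ref{thm:BU} below. He expressed the obstruction through the degree of the multiplication of polynomials, computed by resultants, and found it nonzero exactly when $m$ is a power of two.

Blagojevi\'c, Frick, Haase and Ziegler \cite{BFHZ1} pointed out gaps in both arguments. A central difficulty is that the group action is not free; see \cite{VZ} for a reply. They gave two proofs of Theorem~\ref{thm:explicit}. The one in \cite{BFHZ2} uses relative equivariant obstruction theory. The one in \cite[Section~5]{BFHZ1} is the simplest known to us, and the closest to ours. It restricts the test map to a product of equators and shows, by an equivariant Hopf theorem for non-free actions, that the degree modulo $8$ is independent of the measures. It then computes this degree for arcs of the moment curve by finding the local degree at each solution.

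We take from \cite{BFHZ1} the idea of contradicting the vanishing of the degree on the product of equators. Comparing a map with a model by a parity count is also an established method, see \cite[Section~2.2]{Mat} and \cite{Ram,VZ,Mus}. Our model is a variant of polynomial multiplication, a device which goes back to Hopf \cite{Hopf} and is used for equipartitions in \cite{Ziv,Fri}. The number $\frac12\binom{2s}{s}$ already occurs in \cite{MVZ} in the easier case $2d=3j$.

What we add is the observation that {\em the unsigned count from the case $2d=3j$ also settles the case $(6m+2,4m+1)$}. This removes the computation of local degrees, and with it the moment curve and the equivariant Hopf theorem. The non-free orbits are disposed of by a dimension count.

\subsection{Mass Distributions}

By a {\em mass distribution} we mean a nonzero finite Borel measure which vanishes on every hyperplane. Measures with an integrable density are the main example.

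As usual, the results extend to arbitrary finite Borel measures if one asks only that each open quadrant carry at most a quarter of each measure. Convolve with Gaussians of variance tending to zero, and take a convergent subsequence of equipartitions in the compact space $S^d\times S^d$ of Section~\ref{sec:maps}. By Fatou's lemma the limiting open quadrants carry at most a quarter of each measure. Likewise the limiting open halfspaces carry at most a half, so neither hyperplane escapes to infinity.

\section{Proof Technique}

\subsection{The General Scheme of the Proof}

Let $(d,j)=(6m+2,4m+1)$, with $m$ a power of two.

\begin{enumerate}
\item If there is no equipartition, the test map $S^d\times S^d\to\R^{3j}$ has no zeros. On the product of equators it then gives a map of degree $0$ to $S^{3j-1}$.
\item Omit the last coordinate of this restricted map. After a small perturbation, the remaining coordinates vanish on an odd number of orbits of the dihedral group.
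\item Each of these orbits contributes $4$ or $-4$ to the degree, which therefore is not $0$.
\end{enumerate}

We use three textbook facts \cite[Chapters~2 and~3]{GP}. First, a compact $1$-manifold has an even number of boundary points. Second, the degree of a map between closed, connected, oriented manifolds is a homotopy invariant, equal for smooth maps to the signed number of preimages of a regular value. The third is the {\em transversality theorem}. Let $X$ be a manifold with boundary, let $L,V$ be finite-dimensional vector spaces, and let $0$ be a regular value of a smooth map $H:X\times L\to V$ and of its restriction to $\partial X\times L$. Then for almost all $\lambda\in L$ it is a regular value of $H(\cdot,\lambda)$ and of its restriction to $\partial X$.

\subsection{Equivariant Maps}\label{sec:maps}

The dihedral group $\D=\langle\sigma_1,\sigma_2,\tau\rangle$ of order $8$ acts on $S^n\times S^n$ and on $V_{j,l}:=\R^j\times\R^j\times\R^l$ by
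\[
\begin{array}{lll}
\sigma_1(x,y)=(-x,y), &\qquad& \sigma_1(u,v,w)=(-u,v,-w),\\
\sigma_2(x,y)=(x,-y), && \sigma_2(u,v,w)=(u,-v,-w),\\
\tau(x,y)=(y,x), && \tau(u,v,w)=(v,u,w).
\end{array}
\]
The first action is free outside $\Sigma:=\{(x,y)\mid y=\pm x\}$. An {\em equivariant map} is a continuous map commuting with these actions.

For $x\in S^d$ and $\xi\in\R^d$ put $\chi_x(\xi):=\operatorname{sgn}\langle x,(\xi,1)\rangle$. The zero set of $\chi_x$ is a hyperplane, or is empty. Mass distributions $\mu_1,\ldots,\mu_j$ define the usual {\em test map} $F:S^d\times S^d\to V_{j,j}$,
\[
F(x,y):=\left(\Big(\int\chi_x\,d\mu_i\Big)_{i=1}^j,\ \Big(\int\chi_y\,d\mu_i\Big)_{i=1}^j,\ \Big(\int\chi_x\chi_y\,d\mu_i\Big)_{i=1}^j\right).
\]

\begin{prop}\label{prop:test}
The map $F$ is equivariant, and each of its zeros gives an equipartition.
\end{prop}

\begin{proof}
Continuity follows from dominated convergence, and the symmetries are evident. If $F(x,y)=0$, then for all signs $\epsilon_1,\epsilon_2$
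\[
\mu_i\{\chi_x=\epsilon_1,\ \chi_y=\epsilon_2\}
=\frac14\int(1+\epsilon_1\chi_x)(1+\epsilon_2\chi_y)\,d\mu_i=\frac14\,\mu_i(\R^d).
\]
In particular $\chi_x$ and $\chi_y$ are not constant, so they do define hyperplanes.
\end{proof}

\subsection{The Parity Count}

A zero of a smooth map is {\em nondegenerate} if the differential there is an isomorphism.

\begin{lema}\label{lem:parity}
Let $s\geq2$ and $n=j+s$. Put $M=S^n\times S^n$ and $V=V_{j,2s}$, both of dimension $2n$. Every equivariant map $f:M\to V$ can be uniformly approximated by smooth equivariant maps whose zeros are nondegenerate and form $N$ free orbits, where
\[
N\equiv\frac12\binom{2s}{s}\pmod 2 .
\]
\end{lema}

\begin{proof}
{\em The model.} Write the points of $\R^{n+1}=\R^j\times\R^{s+1}$ as $x=(u,p)$ and $y=(v,q)$, where $p,q$ are real polynomials of degree at most $s$. Consider the equivariant map
\[
f_0(x,y):=\big(u,\ v,\ (p(1)q(1),\ldots,p(2s)q(2s))\big).
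\]
At a zero we have $u=v=0$, so $p$ and $q$ are unit vectors and have at most $s$ roots each. Their sets of roots must therefore split $\{1,\ldots,2s\}$ into two halves, and the halves determine $p$ and $q$ up to sign. Thus the zeros avoid $\Sigma$ and form $\frac12\binom{2s}{s}$ orbits.

These zeros are nondegenerate. Indeed, a tangent vector in the kernel of $df_0$ satisfies $\dot u=\dot v=0$ and $\dot p(i)q(i)+p(i)\dot q(i)=0$ for $i=1,\ldots,2s$. So $\dot p$ vanishes at the $s$ roots of $p$ and is a multiple of $p$. Being tangent to the sphere, it is $0$. In the same way $\dot q=0$.

\smallskip
{\em The comparison.} By approximating $f$ and averaging over $\D$ we may assume that it is smooth. Let $L$ be the vector space of the equivariant maps
\[
\lambda(x,y)=(\ell(x),\ell(y),b(x,y)),
\]
where $\ell:\R^{n+1}\to\R^j$ is linear and $b:\R^{n+1}\times\R^{n+1}\to\R^{2s}$ is symmetric and bilinear. On $M\times[0,1]$ put
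\[
H_\lambda:=(1-t)f_0+t(f+\lambda).
\]
We apply the transversality theorem twice. At $t=0$ its hypothesis holds by what we know about $f_0$. For $t>0$ we check that the derivative with respect to $\lambda$ is onto.

Outside $\Sigma$ the vectors $x,y$ are independent, so the values $\lambda(x,y)$, $\lambda\in L$, fill $V$. Hence for almost all $\lambda$, zero is a regular value of $H_\lambda$ on $(M\setminus\Sigma)\times[0,1]$ and on its boundary.

On the diagonal $\{y=x\}$ all our maps take values in the subspace $\{u=v\}$ of $V$, and the values $\lambda(x,x)$ fill this subspace. Hence for almost all $\lambda$, zero is a regular value of
\[
H_\lambda:\{y=x\}\times[0,1]\longrightarrow\{u=v\}.
\]
The dimensions here are $n+1<n+s$, so this map has no zeros. By equivariance $H_\lambda$ has no zeros on $\Sigma\times[0,1]$.

Choose an arbitrarily small $\lambda$ with both properties. Then the zeros of $f+\lambda$ are nondegenerate, and $H_\lambda^{-1}(0)$ is a compact $1$-manifold on which $\D$ acts freely. The quotient is a compact $1$-manifold whose boundary points are the orbits of zeros of $f_0$ and of $f+\lambda$. Their total number is even, so $f+\lambda$ is the required approximation.
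\end{proof}

\section{Results and Proofs}

\subsection{The case $(6m+2,4m+1,2)$}\label{sec:proof}

By Proposition~\ref{prop:test}, Theorem~\ref{thm:explicit} follows from the next result.

\begin{theo}\label{thm:BU}
Let $(d,j)=(6m+2,4m+1)$, where $m\geq 1$ and $\frac12\binom{4m}{2m}$ is odd. Then every equivariant map $F:S^d\times S^d\to V_{j,j}$ has a zero.
\end{theo}

\begin{proof}
Suppose that $F$ has no zeros. Put $s=2m$ and $n=j+s=d-1$, and let $M=S^n\times S^n$ be the product of the equators. Splitting off the last coordinate, write
\[
F|_M=(f,g):M\longrightarrow V_{j,2s}\times\R=V_{j,j}.
\]
Since $M$ contracts to a point in $S^d\times S^d$, the equivariant map
\[
\varphi:=\frac{(f,g)}{\|(f,g)\|}:M\longrightarrow S^{2n}
\]
has degree $0$. A small change of $f$ leaves $\varphi$ defined and does not alter its homotopy class. So by Lemma~\ref{lem:parity} we may assume that $f$ is smooth, and that its zeros are nondegenerate and form an odd number $N$ of free orbits. Similarly we may assume that $g$ is smooth.

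We compute the degree at the pole $(0,1)\in S^{2n}$. Its preimages are the zeros of $f$ at which $g>0$. At these points $d\varphi=(df/g,0)$, so the pole is a regular value. The function $g$ does not vanish at any zero of $f$. It is preserved by the subgroup $K=\langle\sigma_1\sigma_2,\tau\rangle$ of order $4$, and changes sign under the other four elements of $\D$. Hence each of the $N$ orbits contains exactly four preimages of the pole, and these form a $K$-orbit.

The element $\sigma_1\sigma_2$ preserves the orientations of both $M$ and $S^{2n}$. The element $\tau$ reverses both, because $n$ and $j$ are odd. As $\varphi$ commutes with these elements, the four points of a $K$-orbit are counted with the same sign. Therefore
\[
0=\deg\varphi=4\,(\underbrace{\pm1\pm1\pm\cdots\pm1}_{N\text{ terms}}),
\]
which is impossible for odd $N$.
\end{proof}

\begin{rem}{\rm
If $s\geq2$ is a power of two, Lemma~\ref{lem:parity} alone shows that every equivariant map $S^{j+s}\times S^{j+s}\to V_{j,2s}$ has a zero. For $j\leq2s$ this applies to the test map, since $V_{j,j}\subseteq V_{j,2s}$. So the same count also gives the known values $\Delta(2s,2)=3s$ and $\Delta(2s-1,2)=3s-1$, see \cite{MVZ,BFHZ2}.}
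\end{rem}

\subsection{The function $\Omega(m)$}\label{sec:words}

It remains to translate the hypothesis of Theorem~\ref{thm:main}. No topology is involved. We keep $(d,j)=(6m+2,4m+1)$, put $r=2m+1$, and begin with the definitions from \cite[Section~3.2]{MVZ}.

All words $w$ below have $r$ letters $A$ and $r$ letters $B$. We write $[w]$ for the {\em circular word} of $w$, that is, its class under rotation, and $w^*$ for the result of interchanging $A$ and $B$. A {\em signed word} $w(\epsilon_1,\epsilon_2)$ is a word with a pair of signs. The shift $C$ moves the first letter to the end, reversing $\epsilon_1$ if this letter is $A$ and $\epsilon_2$ if it is $B$. It commutes with the action of $\D$ in which $\sigma_i$ reverses $\epsilon_i$ and $\tau(w(\epsilon_1,\epsilon_2))=w^*(\epsilon_2,\epsilon_1)$. A {\em cyclic signed word} is an orbit of $C$, and a {\em generating class} is a $\D$-orbit of cyclic signed words.

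A word $w=Ac_1\ldots c_j$ has the following Jacobian matrix. Take disjoint intervals $I_1<\cdots<I_j$ on the line. Cut $I_i$ at three points, of types $x,y,x$ if $c_i=A$ and of types $y,x,y$ if $c_i=B$. Call the cuts of the two types $x_2<\cdots<x_d$ and $y_1<\cdots<y_d$. Label the pieces from left to right by pairs of signs, starting with $++$ and reversing the first sign at each $x$ and the second at each $y$. If $b_i^{\epsilon_1\epsilon_2}$ is the length of the piece of $I_i$ labelled $\epsilon_1\epsilon_2$, then
\[
J(w):=\frac{\partial(b_1^{++},b_1^{+-},b_1^{-+},\ldots,b_j^{++},b_j^{+-},b_j^{-+})}{\partial(x_2,\ldots,x_d,y_1,\ldots,y_d)}.
\]

\begin{defin}\label{def:abc}
The number of generating classes with four members is $\beta(r)$. For a class with two members, let $w(+,+)$ be its lexicographically first signed word. Put $\epsilon=1$ or $\epsilon=-1$ according as $\tau\sigma_1$ moves it a quarter turn forward or backward along its $C$-orbit, and put $\eta=\operatorname{sgn}\det J(w)$. The numbers of such classes with $\epsilon\eta=1$ and with $\epsilon\eta=-1$ are $\alpha(r)$ and $\gamma(r)$ respectively.\footnote{In \cite[Definition~3.10]{MVZ} the last function is misprinted as $\beta$. The opposite convention for $\epsilon$ or $\eta$ would only replace $\Omega(m)$ by $-\Omega(m)$ modulo $4$.}
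\end{defin}

\begin{prop}\label{prop:omega}
$\Omega(m)\equiv\binom{4m}{2m}\pmod4$ for all $m\geq1$.
\end{prop}

\begin{proof}
{\em The classes.} The shortest period of a word $w$ has $k$ letters of each kind, where $k$ divides $r$ and so is odd. Thus $C^{2k}$ reverses both signs, and the $8k$ signed words over $[w]$ form two $C$-orbits of length $4k$, interchanged by $\sigma_1$. Hence the classes with two members correspond to the circular words with $[w^*]=[w]$, and those with four members to the pairs $[w]\neq[w^*]$. Let $Q_k$ be the number of circular words with shortest period $2k$, and let $S_k$ of them satisfy $[w^*]=[w]$. Then each $Q_k-S_k$ is even, and
\begin{equation}\label{eq:count}
2\beta(r)=\sum_{k\mid r}(Q_k-S_k),\qquad \sum_{k\mid r}2k\,Q_k=\binom{2r}{r}.
\end{equation}

{\em The sign $\epsilon$.} Let $[w^*]=[w]$. A rotation taking $w$ to $w^*$ has order two modulo $2k$, so $w=(aa^*)^{r/k}$ for a string $a$ of length $k$. Let $e$ be the number of letters $B$ in $a$. The shift $C^k$ takes $w(+,+)$ to $w^*((-1)^{k-e},(-1)^e)$, while $\tau\sigma_1$ takes it to $w^*(+,-)$. Hence $\epsilon=-(-1)^e$.

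\smallskip
{\em The sign $\eta$.} With the cuts listed from left to right, $J(w)$ becomes block diagonal. In one interval, the lengths of the first three pieces have Jacobian determinant $1$. The four lengths have constant sum, so the determinant of the block is the sign of the order in which the labels occur, relative to $(++,+-,-+,--)$. Starting from $++$, this order is $(++,-+,--,+-)$ for $A$, which is even, and $(++,+-,--,-+)$ for $B$, which is odd. A different starting label changes it by two transpositions. So the blocks together contribute $(-1)^r$.

Reordering the cuts contributes $-1$ for each pair in which a $y$ precedes an $x$. Each interval contains one such pair. Two intervals $I_i<I_{i'}$ give an odd number of further pairs exactly when $c_i=A$ and $c_{i'}=B$. This happens $r(r-1)-\nu$ times, where $\nu$ is the number of pairs of letters of $w$ in which a $B$ precedes an $A$. Since $r$ and $j$ are odd, $\eta=(-1)^{r+j+\nu}=(-1)^\nu$.

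Now $w=zz^*$, where $z=aa^*\cdots aa^*a$ has $h=e+(r-k)/2$ letters $B$. The pairs inside $z$ and inside $z^*$ together contribute $h(r-h)$ to $\nu$, and the remaining pairs contribute $h^2$. So $\nu=rh$ and $\eta=(-1)^h$, whence
\[
\epsilon\eta=-(-1)^{(r-k)/2}\equiv-rk\pmod4 .
\]

{\em The sum.} Modulo $4$, an even number is unchanged by multiplication by an odd number. Therefore (\ref{eq:count}) gives
\begin{align*}
\Omega(m)&\equiv\sum_{k\mid r}\big(-rk\,S_k+(Q_k-S_k)\big)\equiv-r\sum_{k\mid r}k\,Q_k\\
&=-\frac r2\binom{2r}{r}=-(4m+1)\binom{4m}{2m}\equiv\binom{4m}{2m}\pmod 4,
\end{align*}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:omega}, the hypothesis says that $\frac12\binom{4m}{2m}$ is odd, so Theorem~\ref{thm:explicit} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFHZ1} P.V.M.~Blagojevi\'c, F.~Frick, A.~Haase, G.M.~Ziegler, Topology of the Gr\"unbaum--Hadwiger--Ramos hyperplane mass partition problem, {\em Trans. Amer. Math. Soc.} 370 (2018), 6795--6824.

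\bibitem{BFHZ2} P.V.M.~Blagojevi\'c, F.~Frick, A.~Haase, G.M.~Ziegler, Hyperplane mass partitions via relative equivariant obstruction theory, {\em Doc. Math.} 21 (2016), 735--771.

\bibitem{Fri} F.~Frick, Counterexamples to the Ramos conjecture for two hyperplanes, arXiv:2609.26723 (2026).

\bibitem{Gru} B.~Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, {\em Pacific J. Math.} 10 (1960), 1257--1261.

\bibitem{GP} V.~Guillemin, A.~Pollack, {\em Differential Topology}, Prentice-Hall, 1974.

\bibitem{Had} H.~Hadwiger, Simultane Vierteilung zweier K\"orper, {\em Arch. Math. (Basel)} 17 (1966), 274--278.

\bibitem{Hopf} H.~Hopf, Systeme symmetrischer Bilinearformen und euklidische Modelle der projektiven R\"aume, {\em Vierteljschr. Naturforsch. Ges. Z\"urich} 85 (1940), 165--177.

\bibitem{MVZ} P.~Mani-Levitska, S.~Vre\'cica, R.~\v Zivaljevi\'c, Topology and combinatorics of partitions of masses by hyperplanes, {\em Adv. Math.} 207 (2006), 266--296. Our references follow the preprint arXiv:math/0310377 of October 2003.

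\bibitem{Mat} J.~Matou\v sek, {\em Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Mus} O.R.~Musin, Borsuk--Ulam type theorem for the orthogonal group and orthogonal four-partitions, arXiv:2609.09688 (2026).

\bibitem{Ram} E.A.~Ramos, Equipartition of mass distributions by hyperplanes, {\em Discrete Comput. Geom.} 15 (1996), 147--167.

\bibitem{VZ} S.T.~Vre\'cica, R.T.~\v Zivaljevi\'c, Hyperplane mass equipartition problem and the shielding functions of Ramos, arXiv:1508.01552.

\bibitem{Ziv} R.T.~\v Zivaljevi\'c, Computational topology of equipartitions by hyperplanes, {\em Topol. Methods Nonlinear Anal.} 45 (2015), 63--90; arXiv:1111.1608.

\end{thebibliography}

\end{document}
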